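\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\rat}{\dashrightarrow}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Generalized Latt\`es maps in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the main theorems of Pakovich on generalized Latt\`es maps from the Riemann sphere to rational self-maps of large topological degree of arbitrary complex projective varieties. In particular, we determine exactly which of these maps have a maximal invariant orbifold.
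\end{abstract}

\section{Introduction}

Let $f$ be a rational function of degree at least two, and $\OO$ a good orbifold on $\PP^1$ with ramification function $\nu$. We call $\OO$ \emph{invariant} if $f:\OO\to\OO$ is a minimal holomorphic map, that is, if
\begin{equation}\label{min}
\nu(f(v))=\nu(v)\gcd\big(e_v(f),\nu(f(v))\big)
\end{equation}
for all points $v$, where $e_v(f)$ is the local degree. Functions having an invariant orbifold with $\nu\not\equiv1$ are called \emph{generalized Latt\`es maps}. They were introduced by Pakovich \cite{P2}, who built on \cite{P1} and proved two main theorems about them. The first one characterizes them by the existence of a commutative diagram
\begin{equation}\label{cov}
\begin{CD}
Y @>g>> Y\\
@V\pi VV @VV\pi V\\
X @>f>> X
\end{CD}
\end{equation}
where $X=\PP^1$ and $\pi$ is not a compositional right factor of an iterate of $g$. The second one says that, unless $f$ is conjugate to $z^{\pm d}$ or $\pm T_d$, there is a maximal invariant orbifold, and that it does not change under iteration.

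These results underlie the description of invariant curves in $\PP^1\times\PP^1$ (see \cite{P3}, \cite{P5}), and a part of the theory was recently carried over to branched coverings of topological surfaces \cite{P4}. The proof of the second theorem rests on the short list of orbifolds of non-negative Euler characteristic, and so is confined to dimension one. In this paper we prove both theorems in every dimension, and for rational maps as well as morphisms.

All varieties below are complex and irreducible. Let $f:X\rat X$ be a dominant rational map, $n=\dim X\geq1$. It has \emph{large topological degree} if its topological degree $\deg f$ exceeds its dynamical degree $\lambda_{n-1}(f)$. For $n=1$ this just means that $\deg f\geq2$. The condition holds for all endomorphisms of $\PP^n$ of degree at least two, and more generally for polarized and int-amplified endomorphisms.

A \emph{covering of $f$} is a diagram \eqref{cov} of dominant rational maps with $\dim Y=n$, considered up to birational equivalence. It is \emph{stable} if $\pi$ and $g$ have no non-trivial common compositional right factor, that is, if $\pi^*\C(X)$ and $g^*\C(Y)$ generate $\C(Y)$. Every covering reduces to a stable one (Lemma \ref{red}).

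The role of $\C^*$ and of elliptic curves is taken by the following varieties. A \emph{torus bundle of rank $r$} is an algebraic principal bundle $P\to A$ with group $T=(\C^*)^r$ over an abelian variety $A$. We allow $r=0$ and $\dim A=0$. A morphism $h:P\to P$ is \emph{affine} if it covers a surjective morphism $h_A:A\to A$ and $h(tx)=h_T(t)h(x)$ for some isogeny $h_T$ of $T$. Affine maps are finite and \'etale. Our main result is the following.

\begin{theorem}\label{main}
Let $f:X\rat X$ be a map of large topological degree. Then there exist a stable Galois covering $\theta:Y\rat X$ of $f$, a torus bundle $P$, an affine map $h:P\to P$, and a dominant rational map $\alpha:Y\rat P$ with irreducible general fibre such that the diagram
\[
\begin{CD}
X @<\theta<< Y @>\alpha>> P\\
@VfVV @VgVV @VhVV\\
X @<\theta<< Y @>\alpha>> P
\end{CD}
\]
commutes, and every stable covering of an iterate of $g$ is the pullback by $\alpha$ of a finite \'etale covering of $P$. Every stable covering of an iterate of $f$ is dominated by one of these pullbacks.
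\end{theorem}

To speak about orbifolds, we replace points by divisorial valuations $v$ of $\C(X)$, that is, by prime divisors on all normal models of $X$. A dominant map $f$ sends $v$ to a divisorial valuation $f(v)$ with some ramification index $e_v(f)$. An \emph{orbifold} on $X$ is the function $v\mapsto\nu(v)$ of ramification indices of a finite Galois extension of $\C(X)$. On $\PP^1$ these are exactly the good orbifolds \cite{Fox}. An orbifold is \emph{invariant} if \eqref{min} holds for all $v$, and $\OO_1\preceq\OO_2$ means that $\nu_1(v)\mid\nu_2(v)$ for all $v$.

Say that $f$ is \emph{special} if some covering $g$ of $f$ is semiconjugate, by a dominant rational map, to an affine map of a torus bundle of positive dimension. Say that $f$ is \emph{of toric type} if this bundle can be chosen of positive rank.

\begin{theorem}\label{orb}
Let $f:X\rat X$ be a map of large topological degree.
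\begin{enumerate}
\item An invariant orbifold $\OO_0^f$ such that $\OO\preceq\OO_0^f$ for all invariant orbifolds $\OO$ exists if and only if $f$ is not of toric type. In this case $\OO_0^{f^l}$ exists and equals $\OO_0^f$ for every $l\geq1$.
\item A stable covering of $f$ dominating all stable coverings of $f$ exists if and only if $f$ is not special. In this case it is Galois, it is the same for all iterates of $f$, and the corresponding map $g$ has no non-trivial stable coverings.
\end{enumerate}
\end{theorem}

On $\PP^1$ the maps of toric type are those conjugate to $z^{\pm d}$ or $\pm T_d$, and the other special maps are the Latt\`es maps (Remark \ref{one}). Thus the first part contains Theorem 1.2 of \cite{P2}. Theorem 1.1 of \cite{P2} is extended by Proposition \ref{three}, which is much easier. For endomorphisms of projective spaces we also obtain a uniform, though not explicit, bound.

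\begin{theorem}\label{unif}
For all $n\geq1$ and $q\geq2$ there is $C(n,q)$ such that, for every endomorphism $f$ of $\PP^n$ of algebraic degree $q$, Theorem \ref{main} holds with $\deg\theta\leq C(n,q)$. In particular, if $f$ is not special, then all stable coverings of all its iterates have degree at most $C(n,q)$.
\end{theorem}

The assumption on the degree cannot be weakened to $\deg f\geq\lambda_{n-1}(f)$, and torus bundles cannot be replaced by semiabelian varieties, even for endomorphisms of $\PP^2$. Both facts are shown in the last section.

Let us compare this with what is known in higher dimension. The union of all stable coverings is a version of the core of a difference field (see \cite{TW}). Chatzidakis and Hrushovski \cite{CH} studied the equivariant coverings of endomorphisms of semiabelian varieties. Int-amplified endomorphisms of klt varieties are known to lift to suitable coverings \'etale in codimension one (see Matsumura and Zhong \cite{MZ} and the references there). Toric fibrations over abelian varieties occur in the work of Moraga, Y\'a\~nez and Yeong \cite{MYY} on endomorphisms of log Calabi--Yau pairs, and torus bundles in the work of Ji, Song and Xie \cite{JSX} on exceptional maps. In Theorem \ref{main}, by contrast, the map is not assumed to preserve any structure and the ramification is not prescribed.

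Virtual nilpotency of fundamental groups was recently studied for varieties special in the sense of Campana, by Cao, Deng, Hacon and P\u aun \cite{CDHP} and by Jiang and Li \cite{JL}, and for log canonical pairs with nef anticanonical class, by Fu and Song \cite{FS}. We do not use these results. Our map $\alpha$ is, however, an equivariant form of the second Albanese map of Hain and Zucker \cite{HZ}, which is central to \cite{JL}. We obtain nilpotency from the dynamics, following the route by which Shub, Franks and Gromov treated expanding maps (see \cite{Gr}). Our maps are not expanding, and we use instead contraction of inverse branches on average, an idea which comes from Briend and Duval \cite{BD}, Guedj \cite{Gu}, and Dinh and Sibony \cite{DS2}.

In the second section we relate stable coverings to invariant orbifolds. In the third section we show that the stable coverings of $f$ are governed by one finitely generated group $\Gamma_f$, and in the fourth that this group has polynomial growth. The fifth, sixth and seventh sections contain the proofs of Theorems \ref{main}, \ref{orb} and \ref{unif} respectively.

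\section{Stable coverings and orbifolds}

In this section $f$ is any dominant rational self-map of $X$. Put $K=\C(X)$ and $\sigma=f^*:K\to K$, and fix an algebraic closure $\overline K$. A covering of $f$ is a finite extension $L/K$ together with an extension $\sigma:L\to L$. It is stable if $L=K\sigma(L)$.

Let $M\subset\overline K$ be the splitting field of a polynomial $R\in K[t]$. Denote by $f^*M$ the splitting field of $R^\sigma$. It equals $K\bar\sigma(M)$ for every extension $\bar\sigma$ of $\sigma$ to $\overline K$, so it depends only on $M$, and $[f^*M:K]\leq[M:K]$. The operation $f^*$ commutes with taking composita, and $(f^l)^*=(f^*)^l$. We call the Galois extension $M$ \emph{stable} if $f^*M=M$, or equivalently if it underlies a stable covering. A compositum of stable extensions is stable. Let $K_f$ be the union of all stable Galois extensions of $K$.

\begin{lemma}\label{field}
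\begin{enumerate}
\item The Galois closure of a stable covering is stable.
\item If a dominant map $Y\rat Z$ semiconjugates $g$ to $h$, and $M/\C(Z)$ is a stable Galois extension for $h$, then $\C(Y)M/\C(Y)$ is stable for $g$.
\item We have $K_{f^l}=K_f$ for all $l\geq1$, and $K_g=K_f$ for every stable covering $g$ of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $L=K(x)$ is stable and $R$ is the minimal polynomial of $x$, then $L=K(\sigma(x))$, and $R^\sigma$ is the minimal polynomial of $\sigma(x)$. So $R$ and $R^\sigma$ have the same splitting field, which proves (1). In (2), $M$ is the splitting field of some $R$ and also of $R^\sigma$ over $\C(Z)$, and the same then holds for $\C(Y)M$ over $\C(Y)$.

An extension stable for $f$ is stable for $f^l$. If $M$ is stable for $f^l$, then the compositum of $M,f^*M,\dots,(f^*)^{l-1}M$ is stable for $f$. Hence $K_{f^l}=K_f$. If $L/K$ and $L'/L$ are stable coverings, then $K\sigma(L')=K\sigma(L)\sigma(L')=L\sigma(L')=L'$. By (1), this gives $K_g\subseteq K_f$, and the opposite inclusion follows from (2).
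\end{proof}

The next lemma is the field-theoretic form of the reduction used in \cite{P1} and \cite{P2}.

\begin{lemma}\label{red}
For every covering $L$ of $f$ there is $s\geq0$ such that $L_s=K\sigma^s(L)$ is a stable covering.
\end{lemma}

\begin{proof}
The fields $L_s$ decrease, lie between $K$ and $L$, and satisfy $L_{s+1}=K\sigma(L_s)$.
\end{proof}

Denote by $\OO_M$ the orbifold of a finite Galois extension $M/K$, and by $\nu_M$ its ramification function. By Abhyankar's lemma,
\begin{equation}\label{abh}
\nu_{MM'}=\operatorname{lcm}(\nu_M,\nu_{M'}),\qquad
\nu_{f^*M}(v)=\frac{\nu_M(f(v))}{\gcd\big(e_v(f),\nu_M(f(v))\big)}.
\end{equation}
We will use freely the purity of the branch locus: an extension unramified along all prime divisors of a smooth variety $U$ comes from a finite \'etale covering of $U$.

\begin{lemma}\label{inv}
An orbifold is invariant if and only if it equals $\OO_M$ for a stable Galois extension $M$.
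\end{lemma}

\begin{proof}
By \eqref{abh}, the orbifold $\OO_M$ is invariant if and only if $\OO_{f^*M}=\OO_M$. This gives the ``if'' part. Conversely, let $\OO_M$ be invariant. Then all the fields $(f^*)^mM$ have the orbifold $\OO_M$, so they are \'etale over one smooth Zariski open set $U\subset X$. Their degrees are bounded and $\pi_1(U)$ is finitely generated. Hence there are finitely many of them, and the sequence $(f^*)^mM$ is eventually periodic. The compositum of the fields in its cycle is stable, and has the orbifold $\OO_M$ by \eqref{abh}.
\end{proof}

\begin{proposition}\label{three}
For a dominant map $f:\PP^n\rat\PP^n$ the following are equivalent.
\begin{enumerate}
\item There is a covering \eqref{cov} such that $\pi$ is not a compositional right factor of any iterate of $g$.
\item There are a Galois covering \eqref{cov} with a non-trivial group $G$ and an automorphism $\varphi$ of $G$ such that $g\circ\tau=\varphi(\tau)\circ g$ for all $\tau\in G$.
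\item There is an invariant orbifold with $\nu\not\equiv1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We show that each condition is equivalent to $K_f\neq K$. The map $\pi$ is a right factor of $g^s$ exactly when $L_s=K$, so for (1) this follows from Lemmas \ref{red} and \ref{field}. For any Galois covering, $\pi\circ g\circ\tau=\pi\circ g$, so that $g\circ\tau=\varphi(\tau)\circ g$ for a homomorphism $\varphi:G\to G$. Its kernel is $\Gal(L/K\sigma(L))$, which settles (2). For (3), apply Lemma \ref{inv} and the fact that $\PP^n$ is simply connected.
\end{proof}

\section{The group $\Gamma_f$}

Let $X$ be smooth and projective, $H$ a very ample class, and $\omega$ the corresponding Fubini--Study form. Put $d=\deg f$. For each $m$ choose a birational morphism $p_m:X_m\to X$, with $X_m$ smooth and projective, such that $q_m=f^m\circ p_m$ is a morphism, and set
\[
\delta_m=\int_X\omega\wedge(f^m)^*\omega^{n-1}=p_m^*H\cdot(q_m^*H)^{n-1}.
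\]
Then $\lambda_{n-1}(f)=\lim\delta_m^{1/m}\geq1$. The dynamical degrees $\lambda_j$ are birational invariants \cite{DS1}, and so are defined on any variety. Note that $\lambda_n(f)=d$.

\begin{lemma}\label{deg}
Let a dominant map $\alpha:Y\rat Z$ semiconjugate $g$ to $h$, where $n=\dim Y\geq k=\dim Z\geq1$. If $n=k$, then $g$ and $h$ have the same dynamical degrees. If $g$ has large topological degree, then so has $h$, and $\deg g>\deg h$ whenever $n>k$.
\end{lemma}

\begin{proof}
By the formula of Dinh and Nguy\^en \cite[Theorem 1.1]{DN},
\[
\lambda_p(g)=\max\lambda_j(h)\lambda_{p-j}(g|\alpha),\qquad 0\leq j\leq k,\quad 0\leq p-j\leq n-k,
\]
where the relative degrees $\lambda_j(g|\alpha)$ are at least $1$ and $\lambda_0(g|\alpha)=1$. This gives the first claim. It also gives $\lambda_n(g)=\lambda_k(h)\lambda_{n-k}(g|\alpha)$ and $\lambda_{n-1}(g)\geq\lambda_{k-1}(h)\lambda_{n-k}(g|\alpha)$, as well as $\lambda_{n-1}(g)\geq\lambda_k(h)$ if $n>k$. The second claim follows.
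\end{proof}

For an effective divisor $B$ on $X$ put $\deg B=B\cdot H^{n-1}$. Then
\begin{equation}\label{eff}
(\deg B)H-B\ \text{ is linearly equivalent to an effective divisor.}
\end{equation}
Indeed, for prime $B$, a finite linear projection $X\to\PP^n$ maps $B$ to a hypersurface of degree at most $\deg B$, and we pull this hypersurface back.

Choose non-empty Zariski open sets $W_m,V_m\subset X$ such that $f^m:W_m\to V_m$ is a finite \'etale covering. Its degree is $d^m$.

\begin{lemma}\label{count}
Let $B$ and $B'$ be reduced divisors on $X$. Assume that every component of $B'$ meets $V_m$, and that the preimage of $B'$ in $W_m$ lies in $B$. Then $d^m\deg B'\leq\delta_m\deg B$.
\end{lemma}

\begin{proof}
Since $q_m^*H$ is nef, \eqref{eff} gives
\[
d^m\deg B'\leq\int_{B\cap W_m}(f^m)^*\omega^{n-1}\leq p_m^*B\cdot(q_m^*H)^{n-1}\leq\delta_m\deg B.\qedhere
\]
\end{proof}

\begin{proposition}\label{branch}
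If $f$ has large topological degree, then all stable Galois extensions of $K$ are \'etale over one non-empty Zariski open set $U\subset X$.
\end{proposition}

\begin{proof}
Fix $m$ with $\delta_m\leq d^m/2$, and let $c$ be the total degree of the prime divisors contained in $X\setminus V_m$. Let $B$ be the reduced branch divisor of a stable Galois extension, and $B'$ the union of its components meeting $V_m$. Equality \eqref{min} for $f^m$ shows that the preimage of $B'$ in $W_m$ lies in $B$. By Lemma \ref{count}, $\deg B-c\leq\deg B'\leq\frac12\deg B$, so $\deg B\leq2c$. The branch divisor of a compositum is the union of the branch divisors. Therefore a branch divisor of maximal degree contains all the others.
\end{proof}

For such $U$ we have a homomorphism $\rho:\pi_1(U)\to\Gal(K_f/K)$ with dense image. Denote the image by $\Gamma_f$. It is finitely generated. It does not change if $U$ is shrunk, since the inclusion of a non-empty Zariski open subset in a smooth variety is surjective on $\pi_1$.

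Choose a non-empty Zariski open $U'\subset U$ on which $f$ is regular and $f(U')\subset U$. Let $\iota:U'\to U$ be the inclusion. After joining the base points by a path, we get homomorphisms $\iota_*,f_*:\pi_1(U')\to\pi_1(U)$. The first is surjective, and the second has image of finite index because $f$ is dominant. If $M$ corresponds to a normal subgroup $N\subset\pi_1(U)$, then $f^*M$ corresponds to $f_*^{-1}(N)$. So $M$ is stable if and only if
\begin{equation}\label{top}
f_*^{-1}(N)=\iota_*^{-1}(N).
\end{equation}
Intersecting over all such $N$, we get $\ker(\rho f_*)=\ker(\rho\iota_*)$. Hence there is an endomorphism $\psi$ of $\Gamma_f$, with image of finite index, such that
\begin{equation}\label{psi}
\rho f_*=\psi\rho\iota_*.
\end{equation}

\section{Growth of the group $\Gamma_f$}

In this section $f$ has large topological degree, and we prove that $\Gamma_f$ is virtually nilpotent. This replaces the inequality $\chi(\OO)\geq0$ of the one-dimensional theory.

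After shrinking $U$ and changing the model, we may assume that $X\setminus U$ is a non-empty simple normal crossing divisor $\sum B_j$. Let $s_j$ be a section defining $B_j$, and choose smooth Hermitian metrics such that $u_j=-\log\|s_j\|^2\geq1$. Then $\ddb u_j=\Theta_j-2\pi[B_j]$, where $\Theta_j$ is a smooth form on $X$. Put
\[
u=\sum_ju_j,\qquad \Omega=\omega+\sum_j i\partial u_j\wedge\bar\partial u_j.
\]
Thus $\Omega$ is a Hermitian metric on $U$ with cylindrical ends. Fix $0<\eps<1/n$ such that $d^{1-\eps}>\lambda_{n-1}(f)$. The letter $C$ denotes constants independent of $m$.

\begin{lemma}\label{est}
We have
\[
\int_Uu^{-1-\eps}\,\Omega\wedge(f^m)^*\omega^{n-1}\leq C\delta_m,\qquad
\int_Uu^{1+\eps}\,(f^m)^*\omega^n\leq Cd^{m(1+\eps)}.
\]
\end{lemma}

\begin{proof}
Let $\xi$ be a smooth compactly supported function on $[1,\infty)$ with $0\leq\xi(t)\leq t^{-1-\eps}$. Define $\chi$ by $\chi'(t)=\int_t^\infty\xi$. Then $0\leq\chi'\leq1/\eps$, the function $\chi(u_j)$ is smooth on $X$, and
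\[
\ddb\chi(u_j)=\chi'(u_j)\Theta_j-\xi(u_j)\,i\partial u_j\wedge\bar\partial u_j.
\]
By Stokes' formula on $X_m$,
\[
\int\xi(u_j)\,i\partial u_j\wedge\bar\partial u_j\wedge(f^m)^*\omega^{n-1}
=\int\chi'(u_j)\Theta_j\wedge(f^m)^*\omega^{n-1}\leq C\delta_m.
\]
Letting $\xi$ increase to $t^{-1-\eps}$ and using $u\geq u_j\geq1$, we obtain the first inequality.

The second is a standard type of estimate for differences of quasi-plurisubharmonic functions (cf.\ \cite{Gu}, \cite{DS2}). Choose $c$ with $\sum\Theta_j\leq c\,\omega$. For any birational morphism $p:Z\to X$, with $Z$ smooth and projective, $\ddb(u\circ p)$ is the difference of the closed positive currents
\[
c\,p^*\omega\qquad\text{and}\qquad p^*\Big(c\,\omega-\sum\Theta_j\Big)+2\pi\sum[p^*B_j],
\]
both of class $c\,p^*H$. Therefore, if $\eta$ is a smooth closed semipositive $(1,1)$-form and $\beta$ is a smooth function on $Z$, then
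\begin{equation}\label{dsh}
\Big|\int_Z(u\circ p)\,\ddb\beta\wedge\eta^{n-1}\Big|\leq2c\,\max|\beta|\;\,p^*H\cdot[\eta]^{n-1}.
\end{equation}

We first bound $I_m=\int u\,(f^m)^*\omega^n$. Let $\omega_1$ be a K\"ahler form on $X_1$ in an ample class $H_1$. The form $q_1^*\omega^n-d\cdot p_1^*\omega^n$ has integral zero, so it equals $\ddb\beta\wedge\omega_1^{n-1}$ for a smooth function $\beta$ on $X_1$. Choose $p:Z\to X$ such that $q=p_1^{-1}\circ f^m\circ p$ is a morphism $Z\to X_1$. By \eqref{dsh},
\[
|I_{m+1}-d\,I_m|=\Big|\int_Z(u\circ p)\,q^*(\ddb\beta\wedge\omega_1^{n-1})\Big|\leq C\,p^*H\cdot(q^*H_1)^{n-1}.
\]
For a general $S\in|H|$, the divisor $S'=q_*p^*S$ has no $p_1$-exceptional component, and $p_{1*}S'$ has degree $\delta_m$. Hence $S'\leq p_1^*p_{1*}S'$, and \eqref{eff} yields
\[
p^*H\cdot(q^*H_1)^{n-1}=S'\cdot H_1^{n-1}\leq\delta_m\,p_1^*H\cdot H_1^{n-1}.
\]
So $|I_{m+1}-d\,I_m|\leq C\delta_m$. Since $\sum\delta_m/d^m$ converges, $I_m\leq Cd^m$.

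Now let $w_m(x)=\sum_{f^m(y)=x}u(y)$. This function is defined almost everywhere and is positive, and $\int w_m\,\omega^n=I_m$. Applying \eqref{dsh} on $X_m$ to $\eta=q_m^*\omega$ and to functions pulled back by $q_m$, we see that the Laplacian of $w_m$ is a measure of total variation at most $C\delta_m$. Since $\eps<1/n$, the Green function $G(x,\cdot)$ of $(X,\omega)$ is bounded in $L^{1+\eps}$ uniformly in $x$. Green's formula then gives $\|w_m\|_{L^{1+\eps}}\leq C(I_m+\delta_m)\leq Cd^m$. Finally,
\[
\int u^{1+\eps}(f^m)^*\omega^n=\int\sum_{f^m(y)=x}u(y)^{1+\eps}\,\omega^n(x)\leq\int w_m^{1+\eps}\,\omega^n.\qedhere
\]
\end{proof}

Shrink $V_m$ and $W_m$ so that $V_m\subset U$ and $f^j(W_m)\subset U'$ for $0\leq j<m$. For $y\in W_m$, let $k_m(y)$ be the norm of the inverse of the differential of $f^m$ at $y$, measured with $\Omega$ at $y$ and with $\omega$ at $f^m(y)$. For $x\in V_m$ put
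\[
\kappa_m(x)=d^{-m}\sum_{f^m(y)=x}k_m(y).
\]

\begin{corollary}\label{contr}
The integral $\int_X\kappa_m\,\omega^n$ tends to zero as $m\to\infty$.
\end{corollary}

\begin{proof}
The number $k_m^2$ is the largest eigenvalue of $\Omega$ with respect to $(f^m)^*\omega$. Bounding it by the trace, we get $k_m^2\,(f^m)^*\omega^n\leq n\,\Omega\wedge(f^m)^*\omega^{n-1}$. By the Cauchy--Schwarz inequality with the weight $u^{1+\eps}$ and Lemma \ref{est},
\[
\int\kappa_m\,\omega^n=d^{-m}\int k_m\,(f^m)^*\omega^n\leq Cd^{-m}\big(\delta_md^{m(1+\eps)}\big)^{1/2}=C\big(\delta_m/d^{m(1-\eps)}\big)^{1/2}.
\]
The right side tends to zero by the choice of $\eps$.
\end{proof}

\begin{theorem}\label{nil}
The group $\Gamma_f$ has a nilpotent subgroup of finite index.
\end{theorem}

\begin{proof}
Fix smooth loops $\gamma_1,\dots,\gamma_k$ generating $\pi_1(U,x_0)$. Let $b(R)$ be the number of elements of $\Gamma_f$ of word length at most $R$ in the images of these loops. By Gromov's theorem \cite{Gr}, it is enough to prove that $b(R)$ is bounded by a polynomial.

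The real oriented blow-up of $X$ along the divisors $B_j$ is a compact manifold with corners whose interior is $U$. Near a point where the boundary divisor is $z_1\cdots z_l=0$, the blow-up has coordinates $|z_j|$, $\arg z_j$ for $j\leq l$ and $z_j$ for $j>l$, while $\Omega$ is comparable to $\sum_{j\leq l}|dz_j/z_j|^2+\sum_{j>l}|dz_j|^2$. So a smooth Riemannian metric on the blow-up is bounded by a multiple of $\Omega$. By the \v Svarc--Milnor lemma, there is $C_0$ such that a loop at $x_0$ of $\Omega$-length $\ell$ has word length at most $C_0\ell+C_0$.

We next move the generators so that their lifts become short on average. Let $\mathbb B\subset\C^n$ be a small closed ball centred at $0$. Choose smooth maps $\Phi_j:\mathbb B\times[0,1]\to U$ such that $\Phi_j(0,t)=\gamma_j(t)$, each $\Phi_j(\cdot,t)$ is an embedding, and $\Phi_j(z,0)=\Phi_j(z,1)=x(z)$ does not depend on $j$. For instance, apply the exponential map to a unitary frame along $\gamma_j$ which begins and ends at a fixed frame. Put $\gamma_j^z=\Phi_j(z,\cdot)$. Since $\Phi_j$ is a submersion and $X\setminus V_m$ has real codimension at least two, the loops $\gamma_j^z$ lie in $V_m$ for almost all $z$. The average $\Omega$-length of the $d^m$ lifts of $\gamma_j^z$ by $f^m$ is at most $C\int_0^1\kappa_m(\Phi_j(z,t))\,dt$. By Fubini's theorem, the integral of this quantity over $z\in\mathbb B$ is at most $C\int\kappa_m\,\omega^n$. By Corollary \ref{contr}, we can therefore fix $m$ and $z$ such that, for every $j$, the loop $\gamma_j^z$ lies in $V_m$ and its lifts have average length at most $1/(2C_0)$. We identify $\pi_1(U,x(z))$ with $\pi_1(U,x_0)$ in such a way that $\gamma_j^z$ corresponds to $\gamma_j$.

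Join $x_0$ by paths $t_1,\dots,t_{d^m}$ in $U$ to the preimages $y_1,\dots,y_{d^m}$ of $x(z)$ in $W_m$. Represent each element of $\Gamma_f$ of length at most $R$ by a product $\gamma$ of at most $R$ loops $(\gamma_j^z)^{\pm1}$. Every factor permutes the preimages, so the lifts of $\gamma$ have average length at most $R/(2C_0)$. Choose a lift $\tilde\gamma$ of at most this length, going from $y_a$ to $y_{a'}$, say. The element $\rho(t_a\tilde\gamma t_{a'}^{-1})$ has word length at most $R/2+C_1$, where $C_1$ does not depend on $R$.

This element, together with $a$ and $a'$, determines $\rho(\gamma)$. Indeed, if $\gamma$ and $\gamma'$ give the same data, then $\tilde\gamma'\tilde\gamma^{-1}$ is a loop in $W_m$ which is trivial in $\Gamma_f$. Applying \eqref{psi} $m$ times, we see that its image $\gamma'\gamma^{-1}$ under $f^m$ is trivial in $\Gamma_f$ as well. Hence
\[
b(R)\leq d^{2m}\,b(R/2+C_1)
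\]
for all $R$. Iterating this inequality gives a polynomial bound.
\end{proof}

\section{Semiconjugacies to affine maps of torus bundles}

A torus bundle $P\to A$ of rank $r$ is a fibre product of $r$ line bundles with the zero sections removed. It is aspherical, and $\pi_1(P)$ is a central extension of $\pi_1(A)$ by $\pi_1(T)=\Z^r$. With a suitable sign convention, the class of this extension in $H^2(\pi_1(A),\Z^r)=H^2(A,\Z^r)$ is given by the Chern classes of the line bundles. In particular, $\pi_1(P)$ is finitely generated, torsion-free and nilpotent.

\begin{lemma}\label{cong}
Let $h:P\to P$ be affine, $E=\pi_1(P)$, and $\ell$ a prime not dividing $\deg h$. Let $E_k$ be the subgroup generated by the $\ell^k$-th powers. Then the groups $E_k$ define stable Galois coverings of $h$, and $\bigcap_kE_k=1$.
\end{lemma}

\begin{proof}
The quotient $E/E_k$ is a finite $\ell$-group, $h_*(E_k)\subset E_k$, and $h_*(E)$ has index $\deg h$ in $E$. So $h_*$ induces a surjective, hence bijective, endomorphism of $E/E_k$. This is condition \eqref{top}. The last claim holds because a finitely generated torsion-free nilpotent group is residually a finite $\ell$-group \cite{Gru}.
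\end{proof}

\begin{lemma}\label{aff}
Let $h:P\to P$ be an affine map of large topological degree.
\begin{enumerate}
\item There is no non-empty divisor $B\subset P$ with $h^{-1}(B)\subset B$.
\item Every stable covering of $h$ is \'etale over $P$.
\item Let $U\subset Y$ be smooth and Zariski open, and $\alpha:U\to P$ a dominant morphism which semiconjugates a map $g:Y\rat Y$ to $h$ and is surjective on $\pi_1$. Then $\C(P)$ is algebraically closed in $\C(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{count} on a smooth compactification of $P$, with $V_m=W_m=P$ and $B'=B$. It gives $(\deg h)^m\leq\delta_m$ for all $m$, which is false. This proves (1). Since $h$ is \'etale, \eqref{min} shows that the branch divisor $B\subset P$ of a stable Galois extension satisfies $h^{-1}(B)\subset B$. So (2) follows from (1) and Lemma \ref{field}.

For (3), let $L$ be the algebraic closure of $\C(P)$ in $\C(Y)$. It is a covering of $h$. As $\alpha_*$ is surjective, $L$ contains no non-trivial extension of $\C(P)$ which is \'etale over $P$. By (2), the field $L_s$ of Lemma \ref{red} equals $\C(P)$, so $\sigma^s(\C(P))\subset\sigma^s(L)\subset\C(P)$. Thus $L/\C(P)$ is isomorphic to an intermediate covering of the \'etale map $h^s$. Hence it is \'etale, and therefore trivial.
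\end{proof}

\begin{lemma}\label{real}
Let $Y$ be a smooth projective variety with surjective Albanese map $a:Y\to A$, and $U\subset Y$ a non-empty Zariski open set. Then $(P,\alpha)\mapsto(\pi_1(P),\alpha_*)$ is a bijection between the isomorphism classes of
\begin{itemize}
\item torus bundles $P\to A$ of rank $r$ with a morphism $\alpha:U\to P$ lifting $a$, and
\item central extensions $E$ of $\pi_1(A)$ by $\Z^r$ with a homomorphism $\rho:\pi_1(U)\to E$ lifting $a_*$.
\end{itemize}
\end{lemma}

\begin{proof}
Both kinds of objects split into fibre products, so we may take $r=1$. Both sets are then groups, under the tensor product and the Baer sum, and our map is a homomorphism. Let $B_j$ be the prime divisors in $Y\setminus U$, and $\mu_j\in\pi_1(U)$ small loops around them. A pair $(P,\alpha)$ amounts to a line bundle $\LL$ on $A$ and a rational section $\alpha$ of $a^*\LL$ whose divisor is supported on the $B_j$. The order of $\alpha$ along $B_j$ is $\alpha_*(\mu_j)\in\Z$. We use the exact sequence
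\[
H^1(Y,\Z)\to H^1(U,\Z)\to\bigoplus\Z B_j\to H^2(Y,\Z)\to H^2(U,\Z),
\]
and the fact that $a^*$ is an isomorphism on $H^1(\cdot,\Z)$ and on $\Pic^0$.

If $(\pi_1(P),\alpha_*)$ is trivial, then $c_1(\LL)=0$ and $\alpha$ has no zeros or poles. So $\LL\in\Pic^0(A)$ and $a^*\LL$ is trivial. Hence $\LL$ is trivial and $\alpha$ is constant. This proves injectivity.

Now take $(E,\rho)$, and let $e\in H^2(A,\Z)$ be the class of $E$. The extension splits over $\pi_1(U)$, so $a^*e$ is the class of some $D\in\bigoplus\Z B_j$. Since $a$ is surjective, $a^*$ is an injective morphism of rational Hodge structures. Hence $e$ has type $(1,1)$, and $e=c_1(\LL)$ for some $\LL$. Twisting $\LL$ by an element of $\Pic^0(A)$, we can arrange that $a^*\LL$ has a rational section with divisor $D$. After subtracting the resulting pair, we may assume that $E=\Z\times\pi_1(A)$ and $\rho=(c,a_*)$ with $c\in H^1(U,\Z)$. The divisor $\sum c(\mu_j)B_j$ has zero class in $H^2(Y,\Z)$, so it is the divisor of a rational section of $a^*\LL'$ with $\LL'\in\Pic^0(A)$. Subtracting again, we may assume that $c(\mu_j)=0$ for all $j$. Then $c$ comes from $H^1(A,\Z)$, and $(E,\rho)$ becomes trivial after a change of the splitting.
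\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{nil}, $\Gamma_f$ has a nilpotent subgroup of finite index. Its closure in $\Gal(K_f/K)$ is nilpotent and open, so it contains $\Gal(K_f/M)$ for some stable Galois extension $M$. The group $\Gamma_f\cap\Gal(K_f/M)$ is finitely generated and nilpotent, so its torsion subgroup is finite. Enlarging $M$, we make it torsion-free. We prove the theorem for any stable Galois extension $M$ for which this group is torsion-free and nilpotent.

Let $Y$ be a smooth projective model of $M$, and $g$ a lift of $f$. By Lemma \ref{deg}, $g$ has large topological degree. By Lemma \ref{field}, $K_g=K_f$, and so $\Gamma=\Gamma_g$ is the above group. From now on $U$, $U'$, $\rho$ and $\psi$ refer to $g$.

\medskip\noindent\emph{Step 1. The Albanese map $a:Y\to A$ is surjective.}
By the universal property, $a\circ g=h_A\circ a$ for a morphism $h_A:A\to A$. The variety $Z=a(Y)$ satisfies $h_A(Z)=Z$ and lies in no translate of a proper abelian subvariety, so $h_A$ is surjective. Let $S\subset A$ be the stabilizer of $Z$. The linear part of $h_A$ maps $S$ into itself. Hence $h_A$ induces an affine map of $A/S$ preserving $Z/S$. Two points with the same image under this map differ by an element of a fixed finite group, and $Z/S$ has trivial stabilizer. So the induced self-map of $Z/S$ has degree one. By Lemma \ref{deg}, $Z/S$ is a point, and therefore $Z=A$.

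The homomorphism $a_*:\pi_1(U)\to\pi_1(A)=H_1(Y,\Z)/\text{torsion}$ is surjective. By Lemmas \ref{deg} and \ref{aff}(3), $\C(A)$ is algebraically closed in $\C(Y)$. By Lemmas \ref{cong} and \ref{field}(2), $a_*$ factors through $\Gamma$.

\medskip\noindent\emph{Step 2. Construction of $P$, $\alpha$ and $h$.}
Let $\Delta$ be the kernel of $\Gamma\to\pi_1(A)$, and let $\Delta'$ consist of the elements of $\Delta$ having a positive power in $[\Gamma,\Delta]$. Then $\Lambda=\Delta/\Delta'\cong\Z^r$ for some $r$, and $E=\Gamma/\Delta'$ is a central extension of $\pi_1(A)$ by $\Lambda$. Lemma \ref{real} provides a torus bundle $P$ with $\pi_1(P)=E$, and a morphism $\alpha:U\to P$ such that $\alpha_*$ is the surjection $\pi_1(U)\to\Gamma\to E$.

By \eqref{psi}, $\psi$ covers the injective endomorphism $h_{A*}$ of $\pi_1(A)$. So $\psi$ preserves $\Delta$ and $\Delta'$, and acts on $E$. The group $\psi(\Lambda)=\psi(E)\cap\Lambda$ has finite index in $\Lambda$, so $\psi|_\Lambda$ is induced by an isogeny $h_T$ of $T$.

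We compare two torus bundles with lifts of $a$ over $U'$. The first is the push-out $P_1$ of $P$ along $h_T$, with the lift induced by $\alpha$. The second is the pullback $P_2=h_A^*P$, with the lift $(a,\alpha\circ g)$. Their fundamental groups are the push-out of $E$ along $\psi|_\Lambda$ and the pullback of $E$ along $h_{A*}$. The map $\psi:E\to E$ factors through an isomorphism between these two extensions, which matches the two lifts by \eqref{psi}. By Lemma \ref{real}, there is an isomorphism $P_1\cong P_2$ matching the lifts. The composition
\[
h:\ P\to P_1\cong P_2\to P
\]
is affine and satisfies $h\circ\alpha=\alpha\circ g$.

\medskip\noindent\emph{Step 3. The map $\alpha$ is dominant.}
Let now $Z$ be the closure of $\alpha(U)$ in $P$, and $S\subset T$ its stabilizer. Since $h(Z)=Z$, we have $h_T(S)\subset S$. So $h$ induces an affine map $\bar h$ of the torus bundle $\bar P=P/S$, preserving $\bar Z=Z/S$. Two points of one fibre of $\bar P\to A$ with the same image under $\bar h$ differ by an element of a fixed finite subgroup of $T/S$, and $\bar Z$ has trivial stabilizer in $T/S$. Hence the preimages in $\bar Z$ of a general point of $\bar Z$ lie in distinct fibres, and $\deg(\bar h|_{\bar Z})\leq\deg h_A$. By Lemma \ref{deg}, applied to $Y\rat\bar Z$ and then to $\bar Z\to A$, this forces $\dim\bar Z=\dim A$. Since $\C(A)$ is algebraically closed in $\C(Y)$, the variety $\bar Z$ is the closure of a rational section $s$ of $\bar P\to A$, and $\bar h\circ s=s\circ h_A$.

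Locally $s$ is a tuple of rational functions, and it is regular where all of them are units. So the set $B\subset A$ where $s$ is not regular is a divisor. If $s$ is regular at $x$, then so is $s\circ h_A$, and, $h_A$ being \'etale, $s$ is regular at $h_A(x)$. Thus $h_A^{-1}(B)\subset B$, and $B$ is empty by Lemma \ref{aff}(1). It follows that the image of $\pi_1(U)$ in $\pi_1(\bar P)$ lies in $s_*\pi_1(A)$. But this image has finite index, because $\alpha_*$ is surjective. Hence $T/S$ is trivial and $Z=P$.

By Lemmas \ref{deg} and \ref{aff}(3), the general fibre of $\alpha$ is irreducible.

\medskip\noindent\emph{Step 4. The group $\Delta'$ is trivial.}
Suppose that it is not. Then $\Delta'$ is an infinite finitely generated nilpotent group, and $\Gamma$ acts unipotently on the non-zero space $H_1(\Delta',\Q)$. So there is a surjection $\chi:\Delta'\to\Z$ invariant under conjugation by $\Gamma$. The group $E'=\Gamma/\ker\chi$ is a central extension of $E$ by $\Z$. It splits over $\pi_1(U)$, so its class $e'\in H^2(E,\Z)=H^2(P,\Z)$ satisfies $\alpha^*e'=0$.

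Since $\alpha$ is dominant, some locally closed subvariety of $U$ is a finite \'etale covering, of degree $N$ say, of a Zariski open subset of $P$. By transfer, $Ne'$ vanishes on this subset, so $Ne'$ is the class of a divisor on $P$. As $P$ is open in a vector bundle over $A$, the map $\Pic(A)\to\Pic(P)$ is surjective. Hence $Ne'$ comes from $H^2(\pi_1(A),\Z)$.

The extension $E''$ with the class $Ne'$ contains $E'$. By what we have shown, it is the fibre product over $\pi_1(A)$ of $E$ and a central extension of $\pi_1(A)$ by $\Z$. So the kernel of $E''\to\pi_1(A)$ is central and torsion-free. This kernel contains the image of $\Delta$. By the definition of $\Delta'$, the image of $\Delta'$ in $E'$ is then trivial. This contradicts the choice of $\chi$.

\medskip
Thus $\ker\alpha_*=\ker\rho$. A finite subextension of $K_g/\C(Y)$ corresponds to a subgroup of finite index of $\pi_1(U)$ containing $\ker\rho$, so it is the pullback of an \'etale covering of $P$. By Lemma \ref{field}, all stable coverings of iterates of $f$ or $g$ lie in $K_g$. This finishes the proof.
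\end{proof}

\begin{corollary}
The group $\Gamma_f$ has a subgroup of finite index which is nilpotent of class at most two and has Hirsch length at most $2n$.
\end{corollary}

\begin{proof}
The subgroup $\Gamma_g\cong\pi_1(P)$ has Hirsch length $2\dim A+r\leq2\dim P\leq2n$.
\end{proof}

\section{The orbifold $\OO_0^f$}

\begin{proof}[Proof of Theorem \ref{orb}]
Take $\theta$, $Y$ and $P$ from Theorem \ref{main}, and let $M=\C(Y)$.

If $f$ is not of toric type, then $P$ has rank zero, so it is complete. Every valuation of $M$ then has a centre on $P$, and $K_f/M$ is unramified at every divisorial valuation. Hence $\OO_{M'}\preceq\OO_M$ for every finite Galois extension $M'\subset K_f$ of $K$. By Lemmas \ref{inv} and \ref{field}(3), every orbifold invariant under an iterate of $f$ is of the form $\OO_{M'}$, while $\OO_M$ is invariant under all iterates. So $\OO_0^{f^l}=\OO_M$ for all $l\geq1$. If $f$ is not special, then $P$ is a point and $M=K_g=K_f=K_{f^l}$. This gives the positive statements of the second part.

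Conversely, let $g':Y'\rat Y'$ be a covering of $f$, and let a dominant map $\alpha':Y'\rat P'$ semiconjugate $g'$ to an affine map of a torus bundle with $\dim P'>0$. Put $L=\C(Y')$. The stable covering $L_s$ of Lemma \ref{red} contains $\sigma^s(\C(P'))$, which is isomorphic to $\C(P')$ as a field with an endomorphism. So we may assume that $L$ is stable. We also take $Y'$ smooth and projective.

Let $E=\pi_1(P')$, and let $E_k$ be as in Lemma \ref{cong}. Let $M_k/L$ be the Galois extension obtained by pulling back the covering defined by $E_k$. By Lemma \ref{field}, $M_k\subset K_f$. The group $E$ is infinite, the image of $\alpha'_*$ has finite index, and $\bigcap E_k=1$. So $[M_k:L]\to\infty$, and there is no maximal stable covering.

Assume finally that $P'$ has rank $r>0$. The map from $Y'$ to the base of $P'$ is a morphism, and $\alpha'$ is given by $r$ rational sections of line bundles on $Y'$. Since $P'$ is not complete, $\alpha'$ is not a morphism on all of $Y'$. So one of these sections has a zero or a pole along a prime divisor $v$. For a small loop $\mu$ around $v$, the element $\alpha'_*(\mu)\in E$ has infinite order. The ramification index of $M_k/L$ at $v$ is the order of $\alpha'_*(\mu)$ in $E/E_k$, which tends to infinity. The Galois closures of the fields $M_k$ over $K$ are stable. Their orbifolds are invariant, and take unbounded values at the restriction of $v$ to $K$. So there is no maximal invariant orbifold.
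\end{proof}

\begin{remark}\label{one}
Let $X=\PP^1$. If $f$ is of toric type, then the above proof shows that the bundle in Theorem \ref{main} has positive rank. So $P=\C^*$, the map $\alpha$ is birational, and $g=cz^{\pm d}$. The Galois group of $\theta$ preserves $\{0,\infty\}$, this being the set of points where the ramification of $K_f/\C(Y)$ is unbounded. In suitable coordinates $\theta$ is therefore $z^k$ or $\frac12(z^k+z^{-k})$. In the first case $f=c^kz^{\pm d}$. In the second case the relation $g(1/z)=\tau(g(z))$, with $\tau$ in the Galois group, gives $c^{2k}=1$, so $f=\pm T_d$. Conversely, these maps are clearly of toric type. If $f$ is special but not of toric type, then $P$ is an elliptic curve, and $f$ is a Latt\`es map.
\end{remark}

\begin{remark}
If $f$ is a finite endomorphism of a normal variety $X$, one may prefer to define orbifolds, and to impose \eqref{min}, only on the prime divisors of $X$ itself. The proof of Lemma \ref{inv} applies without change. Hence, if $f$ has large topological degree and is not of toric type, the restriction of $\OO_0^f$ is the maximal invariant orbifold in this sense too, for $f$ and for all its iterates.
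\end{remark}

\section{Endomorphisms of projective spaces}

\begin{proof}[Proof of Theorem \ref{unif}]
Here $d=q^n$ and $\delta_1=q^{n-1}\leq d/2$. So in the proof of Proposition \ref{branch} we can take $m=1$, with $V_1$ the complement of the set of critical values. That set has degree at most $c=(n+1)(q-1)q^{n-1}$. Therefore all stable Galois extensions are \'etale over $U=\PP^n\setminus B$ for some hypersurface $B$, possibly non-reduced, of degree $2c$.

The pairs $(f,B)$, where $f$ is an endomorphism of algebraic degree $q$ and $B$ is any hypersurface of degree $2c$, form a quasi-projective variety. The sets $U=\PP^n\setminus B$ and $U'=U\cap f^{-1}(U)$ form semialgebraic families over it. By Hardt's theorem \cite[Theorem 9.3.2]{BCR}, this variety is a finite union of path-connected semialgebraic pieces over each of which the family of pairs $(U,U')$ is topologically trivial. Over one piece, the homotopy classes of $\iota,f:U'\to U$ are constant. So, up to isomorphism, there are only finitely many possibilities for the group $\pi_1(U)$ together with the family of its normal subgroups $N$ of finite index satisfying \eqref{top}.

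When $B$ is chosen as in the first paragraph, these data determine $\Gamma_f=\pi_1(U)/\bigcap N$. They also determine the least index of a subgroup $N$ in the family whose image in $\Gamma_f$ is torsion-free and nilpotent. The proof of Theorem \ref{main} applies to the covering defined by such an $N$, which bounds $\deg\theta$. If $f$ is not special, then $\theta$ dominates all stable coverings of all iterates.
\end{proof}

We end with the two examples promised in the introduction. Let $\wp:A\to\PP^1$ be the Weierstrass function of an elliptic curve, and let $F=(F_0,F_1):\C^2\to\C^2$ be a homogeneous lift of the Latt\`es map of degree four induced by multiplication by two. Put
\[
f[x:y:z]=[F_0(x,y):F_1(x,y):z^4].
\]
The variety $P=\{(e,w)\in A\times(\C^2\setminus0):[w]=\wp(e)\}$ is a torus bundle of rank one with non-zero Chern class, and $h(e,w)=(2e,F(w))$ is affine. The projection $(e,w)\mapsto w$ makes $h$ a double covering of $f$. This covering is stable, since $h$ commutes with $(e,w)\mapsto(-e,w)$. By Lemmas \ref{cong} and \ref{aff}(2), $\Gamma_h=\pi_1(P)$, which is a Heisenberg group. So $\Gal(K_f/K)$ is not virtually abelian, and no semiabelian variety can serve as $P$ in Theorem \ref{main}. Groups of this kind are familiar from log Calabi--Yau surfaces \cite{GLM}.

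The map $f(x,y)=(x,y^2)$ of $\PP^1\times\PP^1$ satisfies $\deg f=\lambda_1(f)=2$. By Lemma \ref{field}(2), every finite Galois extension of $\C(x)$ gives a stable covering of $f$. Hence every finite group is a quotient of $\Gal(K_f/K)$, so this group is not virtually nilpotent, and the conclusion of Theorem \ref{main} fails for $f$.

\end{document}
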